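\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Area}{\mathrm{Area}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Adding random relators to relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the quotient of a relatively hyperbolic group by exponentially many independent random walks of the same length.
We find the exact density at which short relations appear. It is determined by the rate at which the walk returns to the parabolic subgroups and to the centralizers of torsion elements. Below this density, the parabolic subgroups embed and the quotient is relatively hyperbolic. The result is new also for hyperbolic groups with torsion.
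\end{abstract}

Let $G$ be a finitely generated group, and let $\mu$ be a symmetric probability measure whose support $S$ is finite and generates $G$. Choose $M=\lfloor e^{d\ell}\rfloor$ words $r_1,\dots,r_M$ of length $\ell$, all letters being independent with law $\mu$. The group $\bar G=G/\langle\!\langle r_1,\dots,r_M\rangle\!\rangle$ is the \emph{random quotient at density $d$}.

Extending Gromov's phase transition \cite[9.B]{Gro93}, Ollivier \cite{Oll04} proved that a non-elementary torsion-free hyperbolic group has a critical density, given by the spectral radius of the walk. Below it $\bar G$ is infinite hyperbolic, and above it $\bar G$ has at most two elements. His theorem tolerates ``harmless'' torsion, but he showed that it is false for general hyperbolic groups \cite{Oll05a}. This left open the value of the critical density in the presence of torsion, and for groups that are only relatively hyperbolic. See \cite[Chapter IV]{Oll05b} for a discussion of open problems on random quotients.

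We determine it in both cases. Let $G$ be hyperbolic relative to a finite, possibly empty, family $\cP$ of subgroups. Assume that $G$ is \emph{non-elementary}: it is not virtually cyclic, and $G\notin\cP$. For a subgroup $H$, put
$$\rho(H)=\lim_{n\to\infty}\mu^{2n}(H)^{1/2n},$$
where $\mu^n$ is the convolution power. Let $\cH$ consist of the trivial subgroup, the members of $\cP$, and the centralizers of the non-trivial elements of finite order. Define
$$d_*=\inf_{H\in\cH}\big(-\log\rho(H)\big).$$
We write \emph{with high probability} for ``with probability tending to $1$ as $\ell\to\infty$''.

\begin{main}\label{th_sub}
If $d<d_*$, the following hold with high probability. The kernel of $G\to\bar G$ contains no non-trivial element of relative length at most $\sqrt\ell$. In particular, every $P\in\cP$ embeds in $\bar G$. The group $\bar G$ is hyperbolic relative to the images of these subgroups, and is non-elementary.
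\end{main}

The number $d_*$ cannot be increased.

\begin{main}\label{th_super}
Assume that $G$ has no non-trivial finite normal subgroup. Then $d_*>0$. For each $d>d_*$ there is $H\in\cH$ whose image has index at most $2$ in $\bar G$ with high probability. The kernel then contains a non-trivial element whose relative length is bounded independently of $\ell$.
\end{main}

The infimum can be arbitrarily small compared with $-\log\rho(1)$, see Remark \ref{rem_example}. In many familiar cases, however, the two numbers agree.

\begin{main}\label{th_amenable}
Assume that all the groups in $\cH$ are amenable. With high probability, $\bar G$ is non-elementary and hyperbolic relative to embedded copies of the members of $\cP$ if $d<-\log\rho(1)$, and has at most two elements if $d>-\log\rho(1)$.
\end{main}

This applies to fundamental groups of finite volume hyperbolic manifolds, to non-abelian limit groups, and to non-elementary free products of amenable groups. In general, $d_*$ is only the first transition. We follow the quotient past it when $G$ is virtually free (Corollary \ref{cor_vfree}), but we do not describe the later transitions for arbitrary $G$, nor the case $d=d_*$.

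For relatively hyperbolic groups, the closest results we know concern a fixed number of random walks \cite{ABMNR}, and a different density model for free products \cite{EKMNS}. From \cite{Oll04} we take the general strategy: cut diagrams into pairs of subwords, treat separately the subwords that conjugate short elements, and order the relators by multiplicity. Minimal systems of cuts and bands in geodesic polygons go back to Ol'shanskii \cite{Ols93}. As in \cite{Dah08,DG13}, we apply Papasoglu's local-to-global theorem to an infinite relative presentation. The central statement is Proposition \ref{prop_main}, a lower bound for the length of a word in terms of the number of random relators needed to kill it.

Section \ref{sec_context} gathers the geometric and probabilistic background. Proposition \ref{prop_main} is proved in Section \ref{sec_diagrams}. In Section \ref{sec_conseq}, Theorems \ref{th_sub} and \ref{th_super} are obtained as Corollaries \ref{cor_sub} and \ref{cor_super}, and Theorem \ref{th_amenable} is deduced after Lemma \ref{lem_super}.

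\section{Context}\label{sec_context}

Throughout, $\ell$ is large, and the constants in $O(\cdot)$ do not depend on $\ell$. We set
$$\lambda=\lceil(\log\ell)^3\rceil,\qquad \Lambda=\lceil\ell^{1/4}\rceil,\qquad \rho=e^{-d_*}.$$

\subsection{Relative metrics and isoperimetric inequalities}

Fix a finite symmetric generating set $X\supset S$. Let $\cA$ be the disjoint union of $X\setminus\{1\}$ and of the sets $P\setminus\{1\}$, $P\in\cP$. Let $\hat\Gamma$ be the Cayley graph of $G$ over $\cA$. The \emph{relative length} $\|g\|$ and the \emph{relative distance} are measured in $\hat\Gamma$. We speak of $X$-length and $X$-distance for the word metric of $X$, which is larger. Words may contain the dummy letter $1$, so paths may pause.

We use the following facts, valid once $X$ is large enough.

\begin{itemize}
\item[(H1)] $G$ has a presentation over $\cA$, consisting of finitely many relators together with the multiplication tables of the groups $P$, in which $\Area(w)\le K_0\,\length(w)$ for every trivial word $w$. Conversely, a group which contains the groups $P$ and has such a presentation is hyperbolic relative to them. See \cite{Osi06a} and \cite[Section 1.2]{DG13}.
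\item[(H2)] $\hat\Gamma$ is hyperbolic \cite{Osi06a}. Thus there is $\delta$ such that two points of a geodesic triangle with the same image in the comparison tripod are at distance at most $\delta$.
\item[(H3)] There is $\nu$ such that, in a geodesic triangle of $\hat\Gamma$, every vertex on one side is at $X$-distance at most $\nu$ from a vertex on another side \cite[Theorem 3.26]{Osi06a}.
\item[(H4)] Each $P\in\cP$ is almost malnormal \cite{Osi06a}. There exist elements of infinite order that are not conjugate into any $P$. The centralizer of such an element lies in a virtually cyclic subgroup $E$ such that $G$ is hyperbolic relative to $\cP\cup\{E\}$ \cite{Osi06b}.
\end{itemize}

\begin{theo}[\cite{Pap95}, in the form of {\cite[Theorem 1.1]{DG13}}]\label{th_pap}
Consider a presentation, finite or not, with relators of length $2$ or $3$. If some trivial word violates $\Area\le K\,\length$, then some trivial word $w'$ satisfies
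$$K/2\le\Area(w')\le240K,\qquad \length(w')^2<2\cdot10^4\,\Area(w').$$
\end{theo}

\begin{lemma}\label{lem_locglob}
Consider a presentation, finite or not, with relators of length at most $\ell$, where $\ell\ge10^4$. Assume that $\Area(w)\le\ell\,\length(w)$ for all trivial words of area at most $\ell^9$. Then $\Area(w)\le3\ell^8\,\length(w)$ for all trivial words.
\end{lemma}

\begin{proof}
Triangulate each relator by diagonals issuing from its first vertex, with a new generator for each diagonal. Replace a relator $a$ of length one by $a^2$ and $a^3$. Write $\Area'$ for the new area. Given a trivial word $w'$ in the new generators, let $w$ be the word obtained by replacing each diagonal with the prefix it stands for. Then $\length(w)\le\ell\,\length(w')$, and
$$\Area(w)\le3\,\Area'(w'),\qquad \Area'(w')\le\ell\,\big(\Area(w)+\length(w')\big).$$
So it suffices to prove $\Area'\le\ell^8\,\length$. If this fails, take $w'$ from Theorem \ref{th_pap} with $K=\ell^8$. Then $\length(w')\le2200\,\ell^4$ and $\Area(w)\le720\,\ell^8\le\ell^9$. The assumption gives $\Area(w)\le2200\,\ell^6$. Hence $\Area'(w')\le4400\,\ell^7<K/2$, a contradiction.
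\end{proof}

\subsection{Spectral radii}

The number $\rho(H)$ is the norm of the Markov operator of $\mu$ on $\ell^2(H\backslash G)$. It is non-decreasing in $H$, invariant under conjugation, and equal to $\rho(1)$ when $H$ is amenable. See \cite{Woe00} for these results of Kesten. Taking matrix coefficients gives, for all $n\ge0$ and $a,b\in G$,
\begin{equation}\label{eq_spectral}
\mu^n(aHb)\le\rho(H)^n,\qquad \sum_{g\in G}\mu^n(g)^2\le\rho(1)^{2n}.
\end{equation}
By (H4), the centralizer $C(x)$ of an element of infinite order is virtually cyclic or conjugate into some $P$. Therefore
\begin{equation}\label{eq_central}
\rho(C(x))\le\rho\quad\text{for every }x\ne1.
\end{equation}

\subsection{Shadows and bands}

Random words are far from being geodesic. The next lemma carries a subdivision of a geodesic over to an arbitrary path.

\begin{lemma}\label{lem_shadow}
Let $(x_0,\dots,x_n)$ be a path in $\hat\Gamma$ with $n\le2\ell$, and let $(v_0,\dots,v_L)$ be a geodesic from $x_0$ to $x_n$, with $L\ge1$. There are integers $0=t_0\le\dots\le t_L=n$ such that each $x_{t_i}$ is at $X$-distance at most $\lambda$ from $v_i$.
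\end{lemma}

We call $[t_i,t_j]$ the \emph{shadow} of the segment $[v_i,v_j]$.

\begin{proof}
Put $\kappa=\lceil\log_2 4\ell\rceil$. Given a path of length at most $4\ell$, bisect it repeatedly and apply (H3). This shows that every vertex of a geodesic with the same ends is within $X$-distance $\nu\kappa$ of a vertex of the path.

Suppose that $t_a\le t_b$ have been chosen with errors at most $e\le\ell$, and let $c=\lfloor(a+b)/2\rfloor$. Extend $(x_{t_a},\dots,x_{t_b})$ by two $X$-geodesics of length at most $e$, to get a path from $v_a$ to $v_b$. By the first paragraph, we can choose $t_c\in[t_a,t_b]$ with error at most $e+\nu\kappa$. Starting from $t_0$ and $t_L$, all indices are reached in $\kappa$ rounds, and $\nu\kappa^2\le\lambda$.
\end{proof}

Consider a geodesic polygon in $\hat\Gamma$, with corners at vertices. Sides are allowed to be points. A \emph{band} is a pair of segments $I,I'$ of equal length, made of edges and lying on distinct sides, such that the orientation-reversing isometry $I\to I'$ moves points by at most $\lambda$ in $\hat\Gamma$. The common length is the length of the band.

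\begin{lemma}\label{lem_bands}
A geodesic polygon with $k$ sides, $3\le k\le\ell^{10}$, has a family of at most $2k$ bands whose segments have disjoint interiors and cover all but $3k$ edges. If the polygon is drawn as the boundary of a disc, the bands can be represented by disjoint chords.
\end{lemma}

\begin{proof}
Cut off every other corner by a geodesic diagonal, and repeat. We get a triangulation in which a simple path of the dual tree meets at most $2\lceil\log_2k\rceil$ triangles. In each triangle, the comparison tripod pairs all the points other than the three corners and the three points above its centre. Call the latter \emph{central}.

Start from a point of the polygon which is not a corner. Apply the pairing of its triangle, and continue in the next triangle each time a diagonal is reached. The process stops at a central point, or on another side of the polygon. It is reversible, so at most $3k$ starting points are central or lead to a central point. Removing these points and the corners leaves at most $4k$ intervals. The process exchanges these intervals in pairs, by orientation-reversing isometries that send vertices to vertices. Its trajectories do not cross, and it moves points by at most $2\delta\lceil\log_2k\rceil\le\lambda$. Finally, discard the edges that contain a removed point in their interior.
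\end{proof}

\section{Diagrams}\label{sec_diagrams}

In this section we show that a short consequence of the random relators forces an unlikely event involving few of them. For a word $w$ over $\cA$ that is trivial in $\bar G$, let $N(w)$ be the least number of conjugates of the $r_j^{\pm1}$ whose product equals $w$ in $G$. Thus $N(w)=0$ exactly when $w$ is trivial in $G$.

\subsection{Vocabulary}

\paragraph{Skeleta.}
A \emph{skeleton} for $w$ is a finite connected graph in the sphere, with edges labelled by $\cA\cup\{1\}$, and with the following faces. The \emph{outer face} has boundary label $w$. Each \emph{relator face} bears one member $r_j$ of the list, read from a base vertex in one of the two orientations. The closures of the outer face and of the relator faces are pairwise disjoint discs, called the \emph{discs} of the skeleton. Every other face has a label that is trivial in $G$. The edges lying on no disc are \emph{links}.

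We use van Kampen's lemma \cite[Section V.1]{LS01} as follows. Suppose that a skeleton for $w$ has $N$ relator faces, and that $N'$ of them lie in a simply connected subcomplex which does not contain the outer face and has boundary label $w'$. Then
\begin{equation}\label{eq_cut}
N(w')\le N',\qquad N(w)\le N-N'+N(w').
\end{equation}

\paragraph{Minimality.}
Let $N=N(w)\ge1$. Writing $w$ as a product of conjugates gives a skeleton with $N$ relator faces. Such a skeleton is \emph{minimal} if it has as few links as possible.

In a minimal skeleton, no link lies between two distinct faces or ends at a vertex of degree one, since it could be deleted. So there is only one face $\Pi$ besides the discs, and contracting each disc to a point gives a tree all of whose leaves are discs. A \emph{branch} is a maximal path of links whose interior vertices have degree two and lie on no disc. There are at most $2N$ branches. By minimality, a branch with at least two edges has a geodesic label.

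\paragraph{Sides.}
We divide the boundary of $\Pi$ into \emph{sides}. Each edge of the outer face is a side, and each branch gives two sides. The \emph{relator sides} are obtained by cutting the boundary of each relator face at its base vertex and at the ends of the branches. The number $k$ of sides satisfies
\begin{equation}\label{eq_k}
k\le\length(w)+9N.
\end{equation}
Lift the boundary of $\Pi$ to a closed path in $\hat\Gamma$, and replace each non-geodesic side by a geodesic with the same ends. When $k\le\ell^{10}$, we fix bands for this polygon by Lemma \ref{lem_bands}. On each relator side with distinct ends in $\hat\Gamma$, we fix shadows by Lemma \ref{lem_shadow}.

For a word $r$, let $\gamma_r(t)\in G$ be the value of its prefix of length $t$. An \emph{interval} $[a,b]$ of $r$ consists of the letters number $a+1,\dots,b$, and its \emph{value} is $\gamma_r(a)^{-1}\gamma_r(b)$. A relator side is an interval of the relator $r$ of its face. It lifts to $t\mapsto h\gamma_r(t)$ for some $h\in G$. As we go around $\Pi$, the position $t$ increases along the faces of one orientation, and decreases along the others.

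\subsection{Short branches}

\begin{lemma}\label{lem_branch}
Consider a minimal skeleton for $w$, with $k\le\ell^{10}$. One of the following holds.
\begin{enumerate}
\item[(1)] Every band with a segment on a branch has length at most $5\lambda$. In particular, there are $O(k\lambda)$ links.
\item[(2)] Some word $w'$ with $\length(w')\le4\lambda$ and $1\le N(w')\le N(w)$ has a minimal skeleton with fewer links.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on the links in (1) follows from Lemma \ref{lem_bands}. Suppose that a band longer than $5\lambda$ has a segment on a branch $\beta$. On this segment, choose a vertex $v$ more than $2\lambda$ away from both ends of $\beta$. The side carrying the other segment contains a vertex $v'$ of the skeleton whose lift is at relative distance at most $2\lambda$ from that of $v$. For a relator side this uses Lemma \ref{lem_shadow}. Draw in $\Pi$ a path $c$ from $v$ to $v'$, with between $1$ and $2\lambda$ edges, labelled so that both halves of $\Pi$ have trivial label in $G$.

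Assume first that $v'$ is not a vertex of $\beta$ within $2\lambda$ of $v$. The path from $v$ to $v'$ in the tree then starts with $2\lambda+1$ edges of $\beta$, and these separate the two halves of $\Pi$. Adding $c$ and deleting these edges gives a skeleton with fewer links, which is impossible.

So $v'$ is an interior vertex of $\beta$ within $2\lambda$ of $v$. Since the segments of a band lie on distinct sides, $c$ joins the two opposite sides of $\beta$. Together with the part of $\beta$ between $v$ and $v'$, it forms a simple cycle of length at most $4\lambda$. This cycle misses the discs and separates the two ends of $\beta$. Let $w'$ be its label. The region that it bounds away from the outer face contains $N'\ge1$ relator faces, because all leaves of the tree are discs. This region is a skeleton for $w'$ with fewer links, and $N(w')=N'$ by \eqref{eq_cut}. So (2) holds.
\end{proof}

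\subsection{Atoms and schemes}

An \emph{atom} is a condition of one of the following three types on a tuple of words of length $\ell$ over $S$. Each has a \emph{cost}.
\begin{itemize}
\item[(A)] The data are an interval, with value $u$, and an integer $D\in[0,\ell]$. The condition is $\|u\|\le D$. The cost is $(D+1)\lambda$.
\item[(B)] The data are two intervals with no common letter, in the same word or in different words, with values $u,u'$. The condition is that $u'=au^{\pm1}b$ for some $a,b$ of $X$-length at most $2\lambda$. The cost is $\lambda$.
\item[(C)] The datum is an interval, with value $u$. The condition is that $u^{-1}xu=y$ for some $x,y\ne1$ of $X$-length at most $2\Lambda$. The cost is $\Lambda$.
\end{itemize}
Since $\|u\|\le\ell$ always holds, a bound $D>\ell$ in (A) will be read as $D=\ell$.

\begin{lemma}\label{lem_atom}
Independent random words satisfy an atom involving $n$ letters and of cost $\sigma$ with probability at most $\rho^ne^{O(\sigma)}$.
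\end{lemma}

\begin{proof}
For type (A), the case $u=1$ is covered by \eqref{eq_spectral}. If $\|u\|=L\in[1,D]$, Lemma \ref{lem_shadow} cuts the interval into $L$ subintervals. Each has its value in a set $aHb$, where $H\in\cP\cup\{1\}$ and $a,b$ have $X$-length at most $\lambda+1$. There are $e^{O(D\lambda)}$ choices for the cuts and for these sets. For each choice the probability is at most $\rho^n$, by independence and \eqref{eq_spectral}.

For type (B), fix $a,b$ and the sign, in one of $e^{O(\lambda)}$ ways. If the intervals have lengths $n_1$ and $n_2$, the probability is $\sum_g\mu^{n_1}(g)\mu^{n_2}(ag^{\pm1}b)$. This is at most $\rho^{n_1+n_2}$ by the Cauchy--Schwarz inequality and \eqref{eq_spectral}.

For type (C), fix $x,y$, in one of $e^{O(\Lambda)}$ ways. The solutions $u$ lie in one coset of $C(x)$, so \eqref{eq_spectral} and \eqref{eq_central} apply.
\end{proof}

A relator may appear on several faces, so the atoms we meet will not be independent. We use Finner's inequality \cite{Fin92}: if $f_s$ are non-negative functions of independent variables, and at most $m$ of the functions depend on any given variable, then
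$$\mathbb E\prod_s f_s^{1/m}\le\prod_s(\mathbb Ef_s)^{1/m}.$$

\begin{lemma}\label{lem_mult}
Let $m_1\ge\dots\ge m_p\ge1$. Let $(A_s)$ be finitely many conditions on a $p$-tuple of words, such that at most $m_i$ of them depend on any given letter of the $i$-th word. The probability that $(r_{j_1},\dots,r_{j_p})$ satisfies all the $A_s$ for some distinct indices $j_1,\dots,j_p$ is at most
$$\Big(M^{m_1+\dots+m_p}\prod_s\mathbb P(A_s)\Big)^{1/m_1}.$$
\end{lemma}

\begin{proof}
We may assume $M\ge p$. Given words $u_1,\dots,u_i$, let $F_i$ be the product over $s$ of the conditional probabilities of $A_s$, given that the tuple begins with these words. Let $Q_i$ be the probability that these words can be completed to a tuple satisfying all the $A_s$, using distinct members of an independent list of $M-i$ random words. Put $m_0=m_1$. We show by downward induction that
$$Q_i\le\big(M^{m_{i+1}+\dots+m_p}F_i\big)^{1/m_i}.$$
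For $i=p$, both sides are the same indicator function. Assume the bound for $i$, and write $\mathbb E_i$ for the expectation over $u_i$. A union bound and Finner's inequality give
$$Q_{i-1}\le M\,\mathbb E_iQ_i\le M^{(m_i+\dots+m_p)/m_i}\,\mathbb E_i\big(F_i^{1/m_i}\big)\le\big(M^{m_i+\dots+m_p}F_{i-1}\big)^{1/m_i}.$$
As $Q_{i-1}\le1$ and $m_i\le m_{i-1}$, we have $Q_{i-1}\le Q_{i-1}^{m_i/m_{i-1}}$. The bound for $i-1$ follows, and the case $i=0$ is the lemma.
\end{proof}

A \emph{scheme} consists of multiplicities $m_1\ge\dots\ge m_p\ge1$, with sum $n\le\ell^{1/10}$, and a list of at most $\ell^{9/10}$ atoms on $p$ words. We require that each letter of the $i$-th word belong to exactly $m_i$ atoms, and that the total cost be at most $n\ell^{99/100}$. The scheme is \emph{realized} if its atoms all hold for $(r_{j_1},\dots,r_{j_p})$, for some distinct indices.

\begin{lemma}\label{lem_scheme}
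If $d<d_*$, then with high probability no scheme is realized.
\end{lemma}

\begin{proof}
Let $\varepsilon=d_*-d$. The atoms of a scheme involve $n\ell$ letters, counted with multiplicity. By Lemmas \ref{lem_atom} and \ref{lem_mult}, it is realized with probability at most
$$\exp\Big(\frac n{m_1}\big(-\varepsilon\ell+O(\ell^{99/100})\big)\Big)\le e^{-\varepsilon\ell/2}.$$
The number of schemes is $\exp O(\ell^{9/10}\log\ell)$.
\end{proof}

\subsection{Ladders}\label{sec_ladders}

Consider a minimal skeleton satisfying alternative (1) of Lemma \ref{lem_branch}. A band $(I,I')$ is \emph{long} if its length $L$ exceeds $10\lambda$. Both segments then belong to relator sides. Let these sides lie on faces $f,f'$, and lift to $h\gamma_r$ and $h'\gamma_{r'}$.

Let $v_0,\dots,v_L$ be the vertices of $I$, and $t_i$ the corresponding positions on $f$ given by Lemma \ref{lem_shadow}. The ends of the lifted shadow of $I'$ are within relative distance $2\lambda$ of $v_0$ and $v_L$. Extend this shadow by at most $2\lambda$ edges at each end to get a path from $v_0$ to $v_L$, and apply Lemma \ref{lem_shadow} to this path and to $I$. For $4\lambda\le i\le L-4\lambda$, the vertex assigned to $v_i$ cannot lie on the added edges. So, for these $i$, we get positions $t'_i$ in the shadow of $I'$ such that
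\begin{equation}\label{eq_rung}
h\gamma_r(t_i)\text{ and }h'\gamma_{r'}(t'_i)\text{ are within $X$-distance $\lambda$ of }v_i.
\end{equation}
The pairs $(t_i,t'_i)$ are the \emph{rungs} of a \emph{ladder}. Its two \emph{rails} are the intervals of $f$ and $f'$ spanned by the $t_i$ and by the $t'_i$. Both sequences are monotone. They run in opposite directions if $f$ and $f'$ have the same orientation, and in the same direction otherwise.

\begin{lemma}\label{lem_ladder}
If the two rails have total length $n$, they can be partitioned into the intervals of $O(1+n/\Lambda)$ atoms which hold for the relators. The total cost of these atoms is $O(\Lambda+\lambda^2n/\Lambda)$.
\end{lemma}

\begin{proof}
By \eqref{eq_rung}, the two intervals between consecutive rungs give two atoms of type (A), with $D=2\lambda+1$. We call this pair a \emph{step}. Also by \eqref{eq_rung}, the two intervals between any two rungs give an atom of type (B), provided that they do not share a letter of the same relator. So one atom suffices if $f$ and $f'$ bear different members of the list. Assume from now on that they bear the same member $r$.

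Suppose that $f$ and $f'$ have the same orientation, which includes the case $f=f'$. Then $t'_i-t_i$ is monotone. The rungs with $t_i\le t'_i$ are consecutive, and they span two intervals with no common letter. The same holds for the rungs with $t_i>t'_i$. Two atoms of type (B) and one step are therefore enough.

Suppose now that the orientations are opposite, so that $f\ne f'$. We claim that $h\ne h'$. Otherwise, for a rung $(t,t')$, join the position $t$ of $f$ to the position $t'$ of $f'$ by a path in $\Pi$ with value $\gamma_r(t)^{-1}\gamma_r(t')$. Both halves of $\Pi$ have trivial label. The union of $f$, $f'$ and this path is simply connected, and its boundary label is conjugate in $G$ to $rr^{-1}$. By \eqref{eq_cut}, two relator faces could be saved, contrary to minimality.

Number the rungs so that both sequences are non-decreasing. Call a rung \emph{level} if $|t_i-t'_i|\le\Lambda$. If $t$ is either position of a level rung, the element
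$$x(t)=\gamma_r(t)^{-1}h^{-1}h'\gamma_r(t)$$
is non-trivial, and has $X$-length at most $2\lambda+\Lambda\le2\Lambda$. The value $u$ of an interval $[a,b]$ satisfies $u^{-1}x(a)u=x(b)$. Hence each of the two intervals between the first and the last level rung is an atom of type (C). Remove these intervals, and the step on either side of them. At most two parts of the ladder remain, and they contain no level rung.

In such a part, start from the first rung $i$, and assume by symmetry that $t'_i>t_i+\Lambda$. Let $j$ be the last rung of the part with $t_j\le t'_i$. The intervals $[t_i,t_j]$ and $[t'_i,t'_j]$ have no common letter, and form an atom of type (B). If the part is not exhausted, take the step from $j$ to $j+1$ and start again. Since $t_{j+1}>t_i+\Lambda$, every round except the last uses more than $\Lambda$ letters.

In total there are at most two atoms of type (C), and $O(1+n/\Lambda)$ other atoms, each of cost $O(\lambda^2)$.
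\end{proof}

\subsection{Reduction to few faces}

We shall use the planar separator theorem in the following form \cite[Theorem 2]{LT80}. For any $K\ge1$, a planar graph with $N$ vertices has a set of $O(N/\sqrt K)$ vertices whose removal leaves components with at most $K$ vertices.

\begin{prop}\label{prop_main}
Assume that no scheme is realized. Then every word $w$ with $1\le N(w)\le\ell^9$ satisfies $\length(w)>N(w)\sqrt\ell$.
\end{prop}

\begin{proof}
Suppose not. Among all counterexamples and their minimal skeleta, choose one with least $N=N(w)$, and then with the least number of links. By \eqref{eq_k}, $k\le2N\sqrt\ell\le\ell^{10}$. Alternative (2) of Lemma \ref{lem_branch} would give a smaller counterexample, since $4\lambda\le\sqrt\ell$. So alternative (1) holds, and every long band gives a ladder. We are going to produce a realized scheme.

Rails lie in the shadows of their segments, so they do not overlap on any face. Their complement in the relator sides consists of $O(k)$ intervals, which we call \emph{gaps}. The ends of a rail are within relative distance $6\lambda$ of the ends of its segment. Outside the long bands, the polygon has total length $O(k\lambda)$ by Lemma \ref{lem_bands}. So the relative lengths of the values of the gaps add up to $O(k\lambda)$. We regard the gaps as atoms of type (A), of total cost $O(k\lambda^2)$.

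Form the graph with one vertex for each relator face and one edge for each ladder. It is planar, because the bands are represented by disjoint chords of $\Pi$. Discard $O(N\ell^{-1/20})$ faces, so that the remaining components have at most $\ell^{1/10}$ faces each. At least $N/2$ faces are kept.

If a ladder joins a kept face to a discarded one, we regard its rail on the kept face as an atom of type (A). By \eqref{eq_rung} we can take $D=L+2\lambda$, where $L$ is the length of the band. The geodesics replacing the sides of one face have total length at most $\ell$. So these $O(k)$ atoms have total cost $O(\lambda N\ell^{19/20}+k\lambda^2)$.

To the ladders between kept faces we apply Lemma \ref{lem_ladder}. There are at most $2k$ of them, and their rails have total length at most $N\ell$. They give $O(k+N\ell/\Lambda)$ atoms, of total cost $O(k\Lambda+\lambda^2N\ell/\Lambda)$.

The boundaries of the kept faces are now partitioned into the intervals of $O(N\ell^{3/4})$ atoms, of total cost $O(\lambda N\ell^{19/20})$. Each atom belongs to a single component. The components having more than $\ell^{4/5}$ atoms per face contain $O(N\ell^{-1/20})$ faces in all. Those having cost more than $\ell^{99/100}$ per face contain $O(\lambda N\ell^{-1/25})$ faces. For large $\ell$, some component is of neither kind.

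Let this component have $n\le\ell^{1/10}$ faces. Let $m_1\ge\dots\ge m_p$ be the numbers of times that the different members of the list occur on them. The component has at most $n\ell^{4/5}\le\ell^{9/10}$ atoms, of total cost at most $n\ell^{99/100}$. Each letter of the $i$-th relator belongs to exactly $m_i$ of them. This is a realized scheme, a contradiction.
\end{proof}

\section{Consequences}\label{sec_conseq}

We present $\bar G$ by adding $r_1,\dots,r_M$ to the presentation in (H1).

\begin{coro}\label{cor_iso}
Assume that no scheme is realized. Then every word $w$ that is trivial in $\bar G$ satisfies $\Area(w)\le3\ell^8\,\length(w)$. If moreover $\length(w)\le\sqrt\ell$, then $w$ is trivial in $G$.
\end{coro}

\begin{proof}
By Lemma \ref{lem_locglob}, it suffices to show that $\Area(w)\le\ell b$ when $\Area(w)\le\ell^9$, where $b=\length(w)$. We may assume that $b\le\ell^8$, and by (H1) that $N=N(w)\ge1$. Since $N\le\Area(w)$, Proposition \ref{prop_main} gives $N<b/\sqrt\ell$.

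A minimal skeleton for $w$ therefore has $k\le10b$ sides. Proposition \ref{prop_main} excludes alternative (2) of Lemma \ref{lem_branch}, so there are $O(b\lambda)$ links. Filling $\Pi$ by (H1), we get
$$\Area(w)\le N+K_0\big(b+N\ell+O(b\lambda)\big)=O(b\sqrt\ell)\le\ell b.$$
This proves the first assertion.

If $\length(w)\le\sqrt\ell$, it follows that $N(w)\le\Area(w)\le\ell^9$. Proposition \ref{prop_main} then forces $N(w)=0$.
\end{proof}

\begin{coro}\label{cor_sub}
Let $d<d_*$. With high probability, no non-trivial element of relative length at most $\sqrt\ell$ dies in $\bar G$, and $\bar G$ is non-elementary and hyperbolic relative to the images of the members of $\cP$.
\end{coro}

\begin{proof}
The first claim follows from Lemma \ref{lem_scheme} and Corollary \ref{cor_iso}. Thus each $P$ embeds in $\bar G$. Its image is proper, since otherwise a generator outside $P$ would yield a non-trivial element of the kernel of relative length at most $2$. Relative hyperbolicity follows from Corollary \ref{cor_iso} and (H1).

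It remains to see that $\bar G$ is not virtually cyclic. Add to $\cP$ a subgroup $E$ as in (H4). This does not change $d_*$, because $E$ is amenable. By what we have just proved, the image of $E$ is with high probability an infinite, proper, almost malnormal subgroup of $\bar G$. A virtually cyclic group has no such subgroup.
\end{proof}

The other side of the transition requires no geometry. For the trivial subgroup, the argument is that of \cite{Oll04}.

\begin{lemma}\label{lem_super}
Let $H$ be a subgroup of an arbitrary finitely generated group $G$, and let $d>-\log\rho(H)$. With high probability, the image of $H$ in $\bar G$ contains the image of $st$ for all $s,t\in S$. In particular, it has index at most $2$.
\end{lemma}

\begin{proof}
Let $a=1$ if $\ell$ is even, and fix $a\in S$ if $\ell$ is odd. Let $g$ be $a$ or $ast$. Then $g$ is a product of $i\le3$ elements of $S$ with $\ell-i$ even. So
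$$\mu^\ell(Hg)\ge\mu^{\ell-i}(H)\,\mu^i(g)=\rho(H)^\ell e^{o(\ell)},$$
and $M\mu^\ell(Hg)\to\infty$. With high probability each of these finitely many cosets contains a relator. The images of $a$ and $ast$ then lie in the image of $H$.
\end{proof}

If all the groups in $\cH$ are amenable, then $d_*=-\log\rho(1)$. So Theorem \ref{th_amenable} follows from Corollary \ref{cor_sub} and from Lemma \ref{lem_super} applied to the trivial subgroup.

\begin{coro}\label{cor_super}
Assume that $G$ has no non-trivial finite normal subgroup. Then $d_*>0$. If $d>d_*$, there is $H\in\cH$ such that, with high probability, the image of $H$ has index at most $2$, and the kernel contains a non-trivial element of bounded relative length.
\end{coro}

\begin{proof}
Under this assumption $G$ is not inner amenable \cite[Theorem 2.35]{DGO}, that is, its action on $G\setminus\{1\}$ by conjugation has no invariant mean. By ping-pong in $\hat\Gamma$, there is a free subgroup of rank two that meets no conjugate of any $P$ non-trivially. So the actions on $G$ and on the sets $P\backslash G$ have no invariant mean either. By Kesten's criterion, the Markov operator on the disjoint union of these finitely many $G$-sets has norm less than $1$. This norm bounds $\rho(H)$ for all $H\in\cH$, so $d_*>0$. It also follows that every $H\in\cH$ has infinite index.

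Let $d>d_*$. Choose $H\in\cH$ with $d>-\log\rho(H)$, choose $s,t\in S$ with $st\notin H$, and apply Lemma \ref{lem_super}. If $H=C(x)$, the kernel contains the fixed element $[x,st]\ne1$. Otherwise it contains an element of $stH$, which is non-trivial and has relative length at most $3$.
\end{proof}

\begin{rem}\label{rem_example}
Let $G=P*\mathbb Z$ with $P$ non-amenable, and let $\mu=(1-\eta)\mu_P+\eta\mu_{\mathbb Z}$, where $\mu_P$ and $\mu_{\mathbb Z}$ are supported on the factors. Then $\rho(P)\ge1-\eta$. On the other hand, $\rho(1)\le(1-\eta)\rho_P+\eta$, where $\rho_P<1$ is the spectral radius of $\mu_P$. So $d_*\to0$ as $\eta\to0$, while $-\log\rho(1)$ stays bounded away from $0$.

For $P=F_2\times\mathbb Z/2$, the group $G$ is virtually free and $P$ is the centralizer of an involution. The same phenomenon then occurs with $\cP$ empty.
\end{rem}

When killing a torsion element leaves a hyperbolic group, the theorems can be applied again. This gives the following.

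\begin{coro}\label{cor_vfree}
Let $G$ be finitely generated and virtually free. There is $d_c\ge0$ with the following property. For $d>d_c$, the group $\bar G$ is finite with high probability. For all but finitely many $d\in(0,d_c)$, it is non-elementary hyperbolic with high probability.
\end{coro}

\begin{proof}
Write $G$ as the fundamental group of a finite graph of finite groups. There are finitely many quotients $G'$ of $G$ by normal subgroups generated by torsion elements. Each is the fundamental group of the graph of quotient groups. So it is virtually free, and its torsion elements lift to torsion elements of $G$. Give each $G'$ the image of $\mu$. Let $d>0$ differ from the critical densities $d_*(G')$ of the non-elementary ones.

We claim that the random quotient of each $G'$ is either finite with high probability, or non-elementary hyperbolic with high probability. By induction, we may assume this for all proper quotients of $G'$ in our list. If $d>-\log\rho(1)$ in $G'$, which is always the case when $G'$ is elementary, apply Lemma \ref{lem_super}. If $d<d_*(G')$, apply Corollary \ref{cor_sub}.

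In the remaining case, Lemma \ref{lem_super} gives a torsion element $x\ne1$ of $G'$ whose image has at most two conjugates, with high probability. By Dietzmann's lemma, a finite conjugacy class of torsion elements generates a finite normal subgroup. Dividing by this subgroup gives the random quotient of $G'/\langle\!\langle x\rangle\!\rangle$, and the claim follows by induction.

Adding relators preserves finiteness. So we can take for $d_c$ the infimum of the densities at which $\bar G$ is finite with high probability.
\end{proof}

\end{document}
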